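\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand\A{{\mathcal A}}
\newcommand\D{{\mathcal D}}
\newcommand\M{{\mathcal M}}
\newcommand\T{{\mathcal T}}
\newcommand\W{{\mathcal W}}
\newcommand\Pp{{\mathcal P}}
\newcommand\Qq{{\mathcal Q}}
\newcommand\Aa{\mathbb{A}}
\newcommand\DD{\mathbb{D}}
\newcommand\PP{\mathbb{P}}
\newcommand\RR{\mathbb{R}}
\newcommand\NN{\mathbb{N}}
\newcommand\diag{\operatorname{diag}}

\title[A matrix Krein--Adler theorem]{A Krein--Adler theorem for exceptional matrix polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when an arbitrary number of quasi-Darboux transformations, applied to a classical family of orthogonal matrix polynomials of any size, produces polynomials orthogonal with respect to a positive weight matrix, and when these are complete. For polynomial seeds the answer is a matrix version of the theorem of Krein and Adler, and it comes with an exact count of the zeros of the block Wronskian. We list all the admissible sets of polynomial seeds for a Hermite type family of arbitrary size and for a Laguerre type family. We also prove the conjecture of Bono Parisi, Dur\'an and Zurri\'an that their exceptional family with a Dirac delta is not a Darboux transform of orthogonal matrix polynomials.
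\end{abstract}

\maketitle

\section{Introduction}

The polynomials of Hermite, Laguerre and Jacobi are orthogonal and, at the same time, eigenfunctions of a second order differential operator. Two ways of enlarging this short list have been studied intensively. One allows the polynomials to take matrix values (see \cite{Dur97,DG,GPT,CY}). The other allows finitely many degrees to be missing, and leads to the exceptional polynomials (see \cite{GKM,Dur14,GFGM}).

Scalar exceptional polynomials arise from classical ones by Darboux transformations \cite{GFGM}. The delicate point is the choice of the seed functions, because the square of their Wronskian appears in the denominator of the new weight. When the seeds are the classical polynomials whose degrees lie in a finite set $X$, the answer is due to Krein \cite{Kr} and Adler \cite{Ad}: the Wronskian has no zeros in the interval of orthogonality if and only if
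\begin{equation}\label{ka}
\prod_{x\in X}(n-x)\ge 0\quad\text{for all } n\in\NN=\{0,1,2,\dots\}.
\end{equation}
See \cite{Dur14,GGM} for the completeness of the resulting Hermite families and \cite{DP} for other seeds.

Koelink, Morey and Rom\'an \cite{KMR} combined the two extensions, using one seed with a scalar eigenvalue. Bono Parisi, Dur\'an and Zurri\'an \cite{BDZ} then introduced quasi-Darboux transformations, in which the eigenvalue may be any matrix. Their main result, \cite[Theorem 10]{BDZ}, concerns a single step. It takes a seed $P$ in the kernel of an operator $\partial^2F_2+\partial F_1+F_0$ satisfying the symmetry equations for a weight $W$. It assumes that $P$ is invertible on the closed interval and that
\begin{equation}\label{lus}
(\tfrac12F_1+P^{-1}P'F_2)W\quad\text{is a symmetric matrix,}
\end{equation}
and it concludes that the transformed polynomials are orthogonal with respect to an explicit, possibly signed, weight. Positivity and completeness have to be examined family by family. Two problems are posed at the end of the introduction of \cite{BDZ}: to carry out an arbitrary number of steps, and to choose arbitrarily many seeds without creating singular points. The later paper \cite{BGZ} contains further $2\times2$ examples, but we know of no general result on these problems.

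Our purpose is to solve both, with conditions that are necessary as well as sufficient. The answer is simplest for polynomial seeds. Let $W$ be a classical weight matrix on $(a,b)$ (Definition \ref{dcl}), with monic orthogonal polynomials $P_n$ and squared norms $H_n$. Let $X\subset\NN$ have $k$ elements, and let $\Pp_n$ be the result of applying to $P_n$ the $k$-step transformation with seeds $P_x$, $x\in X$. We prove (Theorem \ref{tka}) that the following are equivalent.
\begin{enumerate}
\item The polynomials $\Pp_n$, $n\notin X$, are orthogonal with respect to some weight matrix.
\item Some differential operator of order at most $2k$ has the $P_n$ as eigenfunctions, with eigenvalues $\Lambda_n$ such that $\Lambda_n=0$ for $n\in X$ and $\Lambda_nH_n$ is positive definite for $n\notin X$.
\end{enumerate}
When they hold, the block Wronskian of the seeds has no zeros in $(a,b)$, the weight is explicit, and the $\Pp_n$ are complete and form an exceptional family. Neither the invertibility of the Wronskian nor an analogue of (\ref{lus}) is assumed. For the scalar classical families, (2) reduces to (\ref{ka}).

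The paper is arranged in the following way.

Section \ref{pre} fixes the notation. In Section \ref{qdar} we describe the iterated transformation and relate it to operators of order $2k$. The quasi-determinant formula and the intertwining relation used there go back to \cite{EGR,GV}. Symmetric factorizations by means of Lagrangian spaces of solutions are classical \cite{Cop}, and they were used for matrix bispectral functions in \cite{CGYZ}.

Section \ref{main} contains the main results. Theorem \ref{tmain} gives necessary and sufficient conditions for arbitrary seeds, polynomial or not, and computes the codimension of the closed span of the $\Pp_n$. Theorem \ref{tka} is its specialization to polynomial seeds. Both rest on an index argument in the manner of Morse and Edwards \cite{Ed}, adapted to singular endpoints and signed weights. The same argument shows (Theorem \ref{tcount}) that the number of zeros of the block Wronskian, counted with their coranks, equals the total number of negative eigenvalues of the matrices $\Lambda_nH_n$. In the scalar case, a count under a non-degeneracy hypothesis is due to Garc\'ia-Ferrero and G\'omez-Ullate \cite{GFG}.

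Section \ref{exam} is devoted to examples. We find all the admissible sets $X$ for a Hermite type family of arbitrary size, signed weights included, and for a Laguerre type family. We then prove the conjecture of \cite[Section 5.5]{BDZ}. In Section \ref{rec} we prove recurrence relations of the kind observed by computer in \cite[Section 6]{BDZ}.

Let us indicate the limits of these results. We start from a family without gaps whose weight has an exponential moment; this covers the Hermite, Laguerre and Gegenbauer weights used in \cite{BDZ}. If the transformation has a pole at a finite endpoint, our criterion includes a boundary condition, which we show to be automatic only for positive $W$ and seeds that are smooth at that endpoint. Finally, for non-polynomial seeds we do not discuss the leading coefficients of the $\Pp_n$, nor whether an incomplete family can be completed by polynomials.

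\section{Preliminaries}\label{pre}

\subsection{Orthogonal matrix polynomials}

All matrices are real and $^*$ denotes transposition. We write $\PP$ for the space of rows of length $N$ with polynomial entries. Operators and forms defined on rows are applied to matrices row by row, and the span of a family of matrix functions is the span of their rows.

A \emph{signed weight matrix} is a symmetric $N\times N$ matrix $W$ of measures on $\RR$ with finite moments. It defines the form $\langle f,g\rangle_W=\int f\,dW g^*$. It is a \emph{weight matrix} if it is positive semidefinite and $\langle p,p\rangle_W>0$ for $0\ne p\in\PP$. It is \emph{quasi-definite} if there are monic matrix polynomials $P_n$ of degree $n$ such that $\langle P_n,P_m\rangle_W=H_n\delta_{n,m}$ with $H_n$ nonsingular. In that case the form is nondegenerate on $\PP$.

Differential operators act on the right: $y\sum_j\partial^jE_j=\sum_jy^{(j)}E_j$ and $y(EG)=(yE)G$. We denote by $\DD(W)$ the algebra of operators $E$ such that $P_nE=\Lambda_n(E)P_n$ for all $n$, with constant matrices $\Lambda_n(E)$. Their coefficients are polynomials with $\deg E_j\le j$. Hence $\Lambda_n(E)$ is a polynomial in $n$ of degree at most the order of $E$, and $E\mapsto(\Lambda_n(E))_n$ is an injective homomorphism (see \cite{GT}).

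\begin{Def}\label{dcl}
A quasi-definite signed weight matrix is \emph{classical} if
\begin{enumerate}
\item it is given by a smooth invertible density $W(t)$ on an interval $(a,b)$, bounded or not, and $\int_a^be^{\epsilon|t|}\|W(t)\|\,dt<\infty$ for some $\epsilon>0$;
\item $\DD(W)$ contains an operator $D=\partial^2F_2+\partial F_1+F_0$ with $\det F_2\neq0$ on $(a,b)$.
\end{enumerate}
\end{Def}

Except in Lemma \ref{lord} and Subsection \ref{sdel}, $W$ is classical. As in \cite[Definition 3]{BDZ}, a sequence of matrix polynomials is \emph{exceptional} if their leading coefficients are nonsingular, all but finitely many degrees occur, they are orthogonal and complete with respect to a weight matrix, and they are eigenfunctions of a second order operator with rational coefficients.

\subsection{Symmetric operators}

Let $\T$ be the space of smooth rows on $\RR$ all of whose derivatives grow at most polynomially. Let $\T_0$ consist of those with compact support in $(a,b)$.

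\begin{Lem}\label{lden}
Given $f\in\T$, $\epsilon>0$ and $r\in\NN$, there are $p_j\in\PP$ such that $e^{-\epsilon|t|}(f-p_j)^{(i)}\to0$ uniformly on $\RR$ for $0\le i\le r$.
\end{Lem}

\begin{proof}
Suppose that a finite measure $\sigma$ annihilates $e^{-\epsilon|t|/2}t^n$ for all $n$. The Fourier transform of $e^{-\epsilon|t|/2}\sigma$ is analytic in a strip and all its derivatives vanish at $0$, so $\sigma=0$. By the Hahn--Banach theorem, $f^{(r)}$ is a limit of polynomials in the norm $\sup e^{-\epsilon|t|/2}|\cdot|$. Now integrate $r$ times.
\end{proof}

Consequently, identities and inequalities pass from $\PP$ to $\T$ when they involve only operators with polynomial coefficients and measures with an exponential moment. We then say that they hold \emph{by density}.

Let $E\in\DD(W)$ have order at most $2k$, $k\ge1$, and put
\begin{equation}\label{qsk}
Q(f,g)=\int_a^b(fE)Wg^*dt,\qquad S=(-1)^kE_{2k}W,\qquad K_n=\Lambda_n(E)H_n .
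\end{equation}
Then $Q(P_n,P_m)=K_n\delta_{n,m}$. The operator $E$ is \emph{symmetric} if $Q$ is symmetric on $\PP$, that is, if all the $K_n$ are symmetric. Assume this. By density $Q$ is symmetric on $\T$, so $L=EW$ equals its formal adjoint $L^*$ on $(a,b)$, and $S=S^*$. Lagrange's identity reads $(fL)g^*-f(gL)^*=[f,g]'$, where
\begin{equation}\label{bra}
[f,g]=\sum_{i+j\le 2k-1}f^{(i)}C_{ij}(g^{(j)})^*,\qquad C_{ij}=\pm S\ \text{ for } i+j=2k-1.
\end{equation}
Throughout, $\chi$ is a smooth function equal to $0$ near $a$ and to $1$ near $b$. If $uE=vE=0$ on $(a,b)$, then $[u,v]$ is constant and
\begin{equation}\label{bra2}
[u,v]=Q(\chi u,v)=-[v,u].
\end{equation}

Fix also a compactly supported smooth function $\eta$ equal to $1$ near $0$, and put $\eta_{c,\epsilon}(t)=\eta((t-c)/\epsilon)$ for a real $c\in[a,b]$. If $g$ is smooth and $g=O((t-c)^k)$, then $g_\epsilon=\eta_{c,\epsilon}g$ satisfies $g_\epsilon^{(j)}=O(\epsilon^{k-j})$. Since $W$ is integrable,
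\begin{equation}\label{cut}
Q(g_\epsilon,g_\epsilon)\to0\quad\text{and}\quad Q(f,g_\epsilon)\to0\qquad(f\in\T,\ \epsilon\to0).
\end{equation}

\section{Iterated quasi-Darboux transformations}\label{qdar}

The \emph{seeds} are $N\times N$ functions $\Phi_1,\dots,\Phi_k$ on $(a,b)$, $k\ge1$, such that $\Phi_iD=\Gamma_i\Phi_i$ for arbitrary constant matrices $\Gamma_i$. They are analytic. Let $V$ be their span and $\Phi$ the $kN\times N$ matrix obtained by stacking them. Put
$$
\M=(\Phi,\Phi',\dots,\Phi^{(k-1)}),\qquad\Omega=\det\M .
$$
We assume $\Omega\not\equiv0$. The monic operator of order $k$ with kernel $V$ is the quasi-determinant
\begin{equation}\label{a0}
y\A_0=y^{(k)}-(y,y',\dots,y^{(k-1)})\M^{-1}\Phi^{(k)} .
\end{equation}
Division by $\A_0$ shows that, off the zeros of $\Omega$, every operator annihilating $V$ has the form $\A_0G$. In particular, the composition of $k$ quasi-Darboux transformations with these seeds is $\A_0U$ for some matrix function $U$. It can produce polynomials only if $\A_0$ has rational coefficients, and we assume this from now on.

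By Liouville's formula $\Omega'/\Omega$ is rational, so the set $Z$ of zeros of $\Omega$ in $(a,b)$ is finite. It is the set of poles of $\A_0$ in $(a,b)$. For $c\in Z$ let $m(c)$ be the corank of $\M(c)$, that is, the dimension of $\{v\in V: v=O((t-c)^k)\}$.

\begin{Def}
A \emph{normalizer} is a matrix polynomial $U$ with $\det U\not\equiv0$ such that $\A=\A_0U=\sum_j\partial^jA_j$ has polynomial coefficients and, for each real $t\in[a,b]$, no nonzero column is annihilated by all the $A_j(t)$. We write $\Pp_n=P_n\A$.
\end{Def}

As $VD\subset V$, the operator $D\A$ annihilates $V$. Hence $D\A=\A\D$ for a second order operator $\D$ with rational coefficients, and
\begin{equation}\label{int}
\Pp_n\D=\Lambda_n(D)\Pp_n .
\end{equation}

\begin{Lem}\label{lnor}
Normalizers exist. If $Z=\emptyset$, all of them are invertible on $(a,b)$, and one of them has nonsingular leading coefficient.
\end{Lem}

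\begin{proof}
The polynomial columns $u$ for which $\A_0u$ has polynomial coefficients form a free $\RR[t]$-module of rank $N$. Let the columns of $U_0$ be a basis. If all the coefficients of $\A_0U_0$ annihilated a column $e\neq0$ at $t=c$, then $U_0e/(t-c)$ would lie in the module, which is impossible. So $U_0$ is a normalizer.

Let $Z=\emptyset$. The coefficients of $\A$ are those of $\A_0$ multiplied by $U$, so any normalizer $U$ is invertible on $(a,b)$. If $(a,b)=\RR$, the least common denominator of the coefficients of $\A_0$ gives a scalar normalizer. Otherwise choose $U_0$ column reduced \cite[Section 6.3]{Kai}: its columns have degrees $d_i$ and linearly independent leading coefficients. Then take $U=U_0\diag((t-c)^{d-d_i})$, with $d=\max d_i$ and $c\notin[a,b]$.
\end{proof}

For $U=U_0$ the $\Pp_n$ have no common right factor, as recommended in \cite{BDZ}. Any other normalizer multiplies them by a fixed matrix polynomial.

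\begin{Lem}\label{lpol}
Let the seeds be $P_x$, $x\in X$, where $|X|=k$, and put $\pi(n)=\prod_{x\in X}(n-x)$. Then $\Omega$ is a polynomial of degree $N\big(\sum_{x\in X}x-\binom k2\big)$. Moreover, if $P_n=t^nI+C_nt^{n-1}+\cdots$, then
\begin{equation}\label{asy}
P_n\A_0=t^{n-k}\big(\pi(n)I+(\pi(n-1)C_n+\rho(n))t^{-1}+O(t^{-2})\big),\qquad t\to\infty,
\end{equation}
where $\rho$ is a matrix polynomial of degree less than $k$.
\end{Lem}

\begin{proof}
Write $n^{\underline j}=n(n-1)\cdots(n-j+1)$. The blocks of $\M$ are $t^{x-j}(x^{\underline j}I+O(1/t))$, and the scalar matrix $(x^{\underline j})_{x\in X,\,0\le j<k}$ is nonsingular. This gives the degree of $\Omega$. It also shows that the coefficient of $\partial^j$ in $\A_0$ is $t^{j-k}(\alpha_jI+O(1/t))$ with $\alpha_j\in\RR$. The monic polynomial $\sum_j\alpha_jn^{\underline j}$ vanishes on $X$, so it is $\pi(n)$, and (\ref{asy}) follows.
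\end{proof}

The next lemma explains why operators of order $2k$ cannot be avoided. Its proof uses iterated commutators with $t$, as in the study of Fourier algebras in \cite{CY}.

\begin{Lem}\label{lord}
Let $W$ be any quasi-definite signed weight matrix and $\W$ any signed weight matrix. Let $\A$ be an operator of order $k$ with polynomial coefficients and leading coefficient $U$. Suppose that for each $m$ we have $\langle P_m\A,P_n\A\rangle_\W=0$ for all large $n$. Then there is a differential operator $E$ of order at most $2k$, with polynomial coefficients, such that for $f,g\in\PP$
\begin{equation}\label{ord}
\langle f\A,g\A\rangle_\W=\langle fE,g\rangle_W,\qquad \langle fU,gU\rangle_\W=(-1)^k\langle fE_{2k},g\rangle_W .
\end{equation}
\end{Lem}

\begin{proof}
The finite sums $P_mE=\sum_n\langle P_m\A,P_n\A\rangle_\W H_n^{-1}P_n$ define a linear map $E$ on $\PP$ satisfying the first identity. For a linear map $G$ and a bilinear form $B$ on $\PP$ put
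$$
f(\delta G)=(tf)G-t(fG),\qquad (\delta B)(f,g)=B(tf,g)-B(f,tg).
$$
Then $\delta(\partial^jC)=j\partial^{j-1}C$. Also, $\delta$ sends the form $\langle fG,gG'\rangle$ to $\langle f(\delta G),gG'\rangle-\langle fG,g(\delta G')\rangle$. Applying $\delta$ repeatedly to the first identity we get
$$
\langle f(\delta^{2k}E),g\rangle_W=(-1)^k(2k)!\,\langle fU,gU\rangle_\W,\qquad\langle f(\delta^{2k+1}E),g\rangle_W=0 .
$$
By nondegeneracy, $\delta^{2k+1}E=0$. Now if $\delta^{r+1}G=0$, then $\delta^rG$ commutes with $t$, so it is multiplication by a matrix polynomial $r!\,C$, and $\delta^r(G-\partial^rC)=0$. By induction, $E$ is a differential operator of order at most $2k$, and $\delta^{2k}E=(2k)!\,E_{2k}$.
\end{proof}

\begin{Def}
An operator $E\in\DD(W)$ is \emph{adapted} to the seeds if it is symmetric, has order at most $2k$, annihilates $V$, has $\Lambda_n(E)$ nonsingular for all large $n$, and
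\begin{equation}\label{lag}
[u,v]=0\quad\text{for all }u,v\in V.
\end{equation}
A row is \emph{tame} at an endpoint if it coincides near that endpoint with an element of $\T$. We say that $V$ is tame there if all its elements are.
\end{Def}

For $k=1$, condition (\ref{lag}) is (\ref{lus}). Polynomial seeds are tame at both endpoints. Any seeds are tame at a finite endpoint which is not a pole of $\A_0$.

\begin{Lem}\label{ltame}
If $V$ is tame at one endpoint, then (\ref{lag}) holds for every symmetric $E\in\DD(W)$ of order at most $2k$ annihilating $V$.
\end{Lem}

\begin{proof}
Let the endpoint be $b$. Take $\chi_1$ of the same type as $\chi$, equal to $1$ near the support of $\chi$. Both $\chi u$ and $\chi_1v$ lie in $\T$, and $(\chi_1v)E$ vanishes on the support of $\chi$. So $[u,v]=Q(\chi u,\chi_1v)=Q(\chi_1v,\chi u)=0$. For the endpoint $a$ use $1-\chi$.
\end{proof}

Let $\T_V=V+\chi V+\T_0$. These are the smooth rows on $(a,b)$ which agree near each endpoint with some element of $V$. Let $E$ be adapted and $\phi\in\T_V$. Then $\phi E$ has compact support, so $Q(\phi,g)$ is defined for every smooth $g$. By (\ref{bra2}) and (\ref{lag}), $Q$ is symmetric on $\T_V$ and $V$ lies in its radical.

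We call a smooth row \emph{$Z$-regular} if it agrees near each point of $Z$ with some element of $V$. By variation of constants, every $h\in\T_0$ vanishing near $Z$ equals $\phi\A_0$ for some $Z$-regular $\phi\in\T_V$. Put
$$
Q_0(f,g)=\int_a^b(f\A_0)S(g\A_0)^*dt .
$$

\begin{Lem}\label{lfac}
Let $E$ be adapted. Then $EW=\A_0S\A_0^*$ on $(a,b)\setminus Z$, so that
\begin{equation}\label{key}
Q(\phi,g)=Q_0(\phi,g)\quad\text{for $Z$-regular $\phi\in\T_V$ and smooth $g$.}
\end{equation}
Moreover, $S$ is invertible at every point of $(a,b)$.
\end{Lem}

\begin{proof}
Write $EW=\A_0G$, with $G$ of order at most $k$. For $h=\phi\A_0$ as above and $v\in V$ we have $\int(hG)v^*dt=Q(\phi,v)=0$. Thus $G^*$ annihilates $V$, so it is $\A_0$ followed by multiplication by a matrix. Comparing leading coefficients gives the factorization, and an integration by parts gives (\ref{key}).

For the last assertion we begin with a dimension count of Burchnall--Chaundy type. The eigenvalues of the $(r+1)^2$ operators $E^iD^j$, $0\le i,j\le r$, are matrix polynomials in $n$ of degree at most $(2k+2)r$. For large $r$ they are linearly dependent. So $\sum_iE^iq_i(D)=0$ for some scalar polynomials $q_i$, not all zero. Since $\det\Lambda_n(E)\not\equiv0$, we may cancel powers of $E$ on the left and assume $q_0\neq0$. Then every solution of $yE=0$ on a subinterval solves $yq_0(D)=0$, an equation whose leading coefficient is invertible on $(a,b)$. Hence these solutions form a finite dimensional space, and they extend analytically to $(a,b)$.

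Suppose that $\det E_{2k}\equiv0$. Then $uS=0$ for some nonzero $u\in\PP$. By the factorization, every local solution of $y\A_0=\varphi u$, with $\varphi$ an arbitrary smooth scalar function, solves $yE=0$. This contradicts finite dimensionality.

So $E$ has $2kN$ independent solutions $y_i$, analytic on $(a,b)$. Let $w$ be their Wronskian. By (\ref{bra}), $w^2(\det S)^{2k}$ equals, up to sign, the constant $\det([y_i,y_j])$. This constant is not zero, as one sees at a point where $E_{2k}$ is invertible. Hence $\det S$ never vanishes.
\end{proof}

\section{Regularity, orthogonality and completeness}\label{main}

We say that an adapted operator $E$ satisfies the \emph{boundary condition} at a finite endpoint $c$ if
\begin{equation}\label{bc}
Q(f,f)=Q_0(f,f)\quad\text{for all $f\in\T$ supported in some fixed neighbourhood of $c$,}
\end{equation}
with $Q_0(f,f)$ absolutely convergent. There is no condition at an infinite endpoint.

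\begin{Lem}\label{lbc}
Let $E$ be adapted.
\begin{enumerate}
\item If (\ref{bc}) holds at the finite endpoints, then $Q(f,f)=Q_0(f,f)$ for every $Z$-regular $f\in\T$.
\item If $\A_0$ has no pole at $c$, then (\ref{bc}) holds at $c$.
\item If $W$ and $S$ are positive definite, $V$ is tame at $c$, and $K_n\ge0$ for all large $n$, then (\ref{bc}) holds at $c$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Suppose first that $f$ has compact support in $\RR$. On $(a,b)$ it is the sum of a $Z$-regular element of $\T_0$ and of pieces with disjoint supports near the finite endpoints. Apply (\ref{key}) and (\ref{bc}). In general, replace $f$ by $\eta(t/j)f$ and let $j\to\infty$. Dominated convergence applies because $\A_0$ is rational and $W$ has finite moments.

(2) The elements of $V$ are analytic at $c$, and some $v\in V$ satisfies $f-v=O((t-c)^k)$. Then $f_\epsilon=f-\eta_{c,\epsilon}(f-v)$ lies in $\T_V$, and $Q(f_\epsilon,f_\epsilon)=Q_0(f_\epsilon,f_\epsilon)$ by (\ref{key}). The left side tends to $Q(f,f)$ by (\ref{cut}). The right side tends to $Q_0(f,f)$, since $f_\epsilon\A_0$ stays bounded and $S$ is integrable.

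(3) Let $c=a$, and write $\|\cdot\|$ for the norm of $L^2(W)$. By Lemma \ref{lden} there is an orthonormal basis of $L^2(W)$ formed by polynomial rows $u_i$ with $u_iE=\lambda_iu_i$. By hypothesis $\lambda_i\ge-\kappa$ for some $\kappa\ge0$. Choose a circle with centre $a$ that passes through a point $t_0\in(a,b)$ and avoids the complex zeros of $\det E_{2k}$.

By Lemma \ref{lfac} and variation of constants near $t_0$, we have $|y^{(j)}(t_0)|\le C(\|y\|+\|yE\|)$ for $j<2k$. Applying this to finite combinations of the $u_i$ with $\lambda_i\le1$ we find
$$
\sum_{\lambda_i\le1}\ \sum_{j<2k}|u_i^{(j)}(t_0)|^2<\infty .
$$
Integrate the equation $u_iE=\lambda_iu_i$ along the circle. This bounds $u_i$ on the circle by a constant times its Cauchy data at $t_0$, uniformly for $\lambda_i\in[-\kappa,1]$. Since $u_i$ is a polynomial, the maximum principle gives $\sum_{\lambda_i\le1}\max_{[a,t_0]}|u_i|^2<\infty$. We can therefore fix $\delta>0$ such that $(a,a+\delta]$ misses $Z$ and
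$$
(1+\kappa)\sum_{\lambda_i\le1}\int_a^{a+\delta}u_iWu_i^*dt\le\frac12 .
$$
For $g\in\T$ vanishing on $[a+\delta,b)$, the Cauchy--Schwarz inequality then yields
\begin{equation}\label{poi}
Q(g,g)=\sum_i\lambda_i\langle g,u_i\rangle_W^2\ge\|g\|^2-(1+\kappa)\sum_{\lambda_i\le1}\langle g,u_i\rangle_W^2\ge\tfrac12\|g\|^2 .
\end{equation}

Let $f\in\T$ vanish on $[a+\delta,b)$. For $h\in\T_0$ supported in $(a,a+\delta)$, let $\phi_h$ be the solution of $\phi_h\A_0=h$ that vanishes on $[a+\delta,b)$. It lies in $\T_V$ and, by tameness, in $\T$. By (\ref{key}) and (\ref{poi}),
$$
\Big(\int hS(f\A_0)^*dt\Big)^2=Q(\phi_h,f)^2\le Q(f,f)\int hSh^*dt .
$$
So $f\A_0\in L^2(S)$. Choose $h_j\to f\A_0$ in $L^2(S)$. Then $\phi_{h_j}\to f$ locally uniformly in $(a,b)$. By (\ref{poi}) and (\ref{key}) the sequence $\phi_{h_j}$ is Cauchy in $L^2(W)$, so it also converges to $f$ there. Thus
$$
Q(f,f)=\lim_j\langle fE,\phi_{h_j}\rangle_W=\lim_jQ(\phi_{h_j},f)=\lim_j\int h_jS(f\A_0)^*dt=Q_0(f,f).
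$$
The case $c=b$ is the same.
\end{proof}

\begin{Lem}\label{lneg}
Let $E$ be adapted and $d=\sum_{c\in Z}m(c)$. Then $Q$ is negative definite on a subspace of $\T_V$ of dimension $d$. If $V$ is tame at one endpoint, this subspace can be taken inside $\T$.
\end{Lem}

\begin{proof}
For each $c\in Z$ choose a basis of $\{v\in V:v=O((t-c)^k)\}$. This gives pairs $(c_i,v_i)$, $1\le i\le d$. Let $\theta$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$, and put $\phi_i=\theta((t-c_i)/\epsilon)v_i\in\T_V$.

The function $\phi_iE$ is $O(\epsilon^{-k})$ and is supported in $|t-c_i|\le\epsilon$. On that set $\phi_j$ is $O(\epsilon^k)$ if $c_j=c_i$, and it vanishes for small $\epsilon$ if $c_j>c_i$. By symmetry, $Q(\phi_i,\phi_j)\to0$ for all $i,j$ as $\epsilon\to0$. For $g\in\T_0$ we have
$$
Q(g,\phi_i)\to\ell_i(g):=\int_{c_i}^b(gE)Wv_i^*dt .
$$
The functionals $\ell_i$ are linearly independent. Indeed, if $\sum\alpha_i\ell_i=0$, then $w=\sum\alpha_iv_i1_{(c_i,b)}$ is a distributional solution of $wEW=0$. Since $S$ is invertible, $w$ is a classical solution. It vanishes near $a$, so $w=0$ and all $\alpha_i=0$.

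Choose $g_j\in\T_0$ with $\ell_i(g_j)=\delta_{i,j}$. The Gram matrix of $Q$ on $\phi_1,\dots,\phi_d,g_1,\dots,g_d$ tends to a matrix $\left(\begin{smallmatrix}0&I\\I&*\end{smallmatrix}\right)$, which has $d$ negative eigenvalues. This proves the first claim. If $V$ is tame at $b$, then $\phi_i\in\T$. If it is tame at $a$, replace $\phi_i$ by $\phi_i-v_i$, which does not change the Gram matrix.
\end{proof}

\begin{Theo}\label{tcount}
Let $V$ be tame at one endpoint. Let $E$ be adapted, with $S$ positive definite and (\ref{bc}) valid at the finite endpoints. Then
$$
\sum_{c\in Z}m(c)=\sum_{n\ge0}\#\{\text{negative eigenvalues of }K_n\}.
$$
\end{Theo}

\begin{proof}
The right side is the negative index of $Q$ on $\PP$ and hence, by density, on $\T$. By Lemma \ref{lneg} it is at least $d=\sum m(c)$. Consider the $f\in\T$ such that for each $c\in Z$ there is $v_c\in V$ with $f-v_c=O((t-c)^k)$. They form a subspace of codimension at most $d$. For such $f$, the row $f_\epsilon=f-\sum_c\eta_{c,\epsilon}(f-v_c)$ is $Z$-regular. By (\ref{cut}) and Lemma \ref{lbc}(1),
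$$
Q(f,f)=\lim_{\epsilon\to0}Q(f_\epsilon,f_\epsilon)=\lim_{\epsilon\to0}Q_0(f_\epsilon,f_\epsilon)\ge0 .
$$
So the index is at most $d$.
\end{proof}

Seeds that are tame at neither endpoint require one more invariant. For an adapted $E$ with all $K_n\ge0$, and $v\in V$, put
\begin{equation}\label{mu}
\mu(v)=\inf_{p\in\PP}\big(Q(\chi v,\chi v)+2Q(\chi v,p)+Q(p,p)\big)\in[-\infty,\infty).
\end{equation}
By density the infimum may be taken over $\T$, so $\mu$ does not depend on $\chi$. When all the $K_n$ are nonsingular,
$$
\mu(v)=Q(\chi v,\chi v)-\sum_nQ(\chi v,P_n)K_n^{-1}Q(\chi v,P_n)^*,
$$
so that $\mu\ge0$ is a Bessel inequality. The next lemma gives a closed form.

\begin{Lem}\label{lmu}
Let $E$ be adapted, with all $K_n\ge0$.
\begin{enumerate}
\item Let $v=v_a+v_b\in V$, where $v_aE=v_bE=0$, $v_a$ is tame at $a$ and $v_b$ is tame at $b$. Then $\mu(v)=[v_b,v_a]$. In particular, $\mu=0$ if $V$ is tame at one endpoint.
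\item If $\mu\ge0$ on $V$, then $Z=\emptyset$ and $S$ is positive definite on $(a,b)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The row $w=v_a-\chi v=(1-\chi)v_a-\chi v_b$ lies in $\T$, and $wE=-(\chi v)E$. Substituting $p=w+f$, $f\in\T$, turns the expression in (\ref{mu}) into
$$
Q(f,f)+Q(\chi v,v_a)=Q(f,f)+[v_b,v_a].
$$
Since $Q\ge0$ on $\T$, the infimum is $[v_b,v_a]$.

(2) For $\phi=v_0+\chi v+\psi$, with $v_0,v\in V$ and $\psi\in\T_0$, we have $Q(\phi,\phi)\ge\mu(v)\ge0$. So $Z=\emptyset$ by Lemma \ref{lneg}. Then (\ref{key}) gives $\int hSh^*dt\ge0$ for all $h\in\T_0$, and $S$ is invertible by Lemma \ref{lfac}.
\end{proof}

We can now prove the general theorem.

\begin{Theo}\label{tmain}
Let $W$ be classical, let $\Phi_1,\dots,\Phi_k$ be arbitrary seeds as in Section \ref{qdar}, and let $U$ be a normalizer. The following are equivalent.
\begin{enumerate}
\item[(a)] The polynomials $\Pp_n$ are pairwise orthogonal with respect to some weight matrix without point masses at $a$ or $b$.
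\item[(b)] There is an adapted operator $E$ such that $K_n\ge0$ for all $n$, $\mu\ge0$ on $V$, and (\ref{bc}) holds at the finite endpoints.
\end{enumerate}
If (b) holds, then $\Omega$ has no zeros and $\D$ has no poles in $(a,b)$,
\begin{equation}\label{wex}
\W=(-1)^kU^{-1}E_{2k}W(U^{-1})^*
\end{equation}
is a weight matrix on $(a,b)$, and $\langle\Pp_n,\Pp_m\rangle_\W=K_n\delta_{n,m}$. Moreover, $\mu$ is a quadratic form whose rank is the codimension in $L^2(\W)$ of the closed span of the $\Pp_n$.

Every weight matrix as in (a) has the form (\ref{wex}) on $(a,b)$. If point masses at $a$ and $b$ are allowed in (a), all of (b) except (\ref{bc}) still follows.
\end{Theo}

\begin{proof}
Assume (b). By Lemmas \ref{lmu} and \ref{lnor}, $Z=\emptyset$, $S>0$ and $U$ is invertible on $(a,b)$. Hence $\D$ has no poles there and $\W=U^{-1}S(U^{-1})^*$ is smooth and positive definite. Lemma \ref{lbc}(1) gives
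\begin{equation}\label{iso}
\langle f\A,g\A\rangle_\W=Q_0(f,g)=Q(f,g),\qquad f,g\in\T,
\end{equation}
and so $\langle\Pp_n,\Pp_m\rangle_\W=K_n\delta_{n,m}$.

We check that $\W$ has finite moments. There is no difficulty at an infinite endpoint, since $\W$ is $W$ multiplied by rational functions. Let $c$ be a finite endpoint. Taking the rows of $I,tI,\dots,t^kI$ successively in (\ref{iso}), we see that $\operatorname{tr}(A_j\W A_j^*)$ is integrable near $c$ for each $j$. Since $U$ is a normalizer, $\sum_jA_j^*A_j\ge\epsilon I$ near $c$ for some $\epsilon>0$. So $\operatorname{tr}\W$ is integrable there. This proves (a).

Let $\mathcal K$ be the closed span of the $\Pp_n$. By (\ref{iso}) and density, $\mathcal K\supset\T\A$. The space $\T_V\A=\T_0$ is dense in $L^2(\W)$ and is contained in $\T\A+(\chi V)\A$. Thus $L^2(\W)=\mathcal K+(\chi V)\A$. By (\ref{key}) and (\ref{iso}), $\mu(v)$ is the squared distance from $(\chi v)\A$ to $\mathcal K$. The assertion about the rank follows.

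Conversely, let the $\Pp_n$ be pairwise orthogonal with respect to an arbitrary weight matrix $\W$. Lemma \ref{lord} gives a symmetric $E\in\DD(W)$ of order at most $2k$ with $K_n=\langle\Pp_n,\Pp_n\rangle_\W\ge0$. As $\ker\A=V$ is finite dimensional, $K_n$ is nonsingular for large $n$.

By (\ref{ord}), the positive semidefinite measure $U\W U^*$ has the same moments as $S1_{(a,b)}dt$. The bound on its even moments shows that it has an exponential moment, so the two measures coincide by the Fourier argument of Lemma \ref{lden}. Let $Y$ be the finite set of real zeros of $\det U$; it contains $Z$. Outside $Y$, the measure $\W$ is given by (\ref{wex}) on $(a,b)$ and vanishes elsewhere. In particular it has an exponential moment, and by density
$$
Q(f,g)=\langle f\A,g\A\rangle_\W,\qquad f,g\in\T .
$$
Taking $f$ and $g$ supported near a finite endpoint where $\W$ has no mass, we get (\ref{bc}). Taking them supported in $(a,b)\setminus Y$, we get $EW=\A_0S\A_0^*$ there, and so $VE=0$.

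Choose $\chi$ with $\chi'$ supported in $(a,b)\setminus Y$. For $u,v\in V$ we then have $[u,v]=Q_0(\chi u,v)=0$, so $E$ is adapted. The expression in (\ref{mu}) is the squared norm of $(\chi v)\A+p\A$ in $L^2(\W)$, so $\mu\ge0$. Finally, Lemmas \ref{lmu} and \ref{lnor} show that $Y$ does not meet $(a,b)$. Hence (\ref{wex}) holds on the whole interval.
\end{proof}

\begin{Rem}\label{rfin}
Suppose that $(a,b)\ne\RR$ and that $\A_0$ has no pole at the finite endpoints, as happens in \cite[Theorem 10]{BDZ}. By Lemmas \ref{ltame}, \ref{lbc} and \ref{lmu}, conditions (\ref{lag}), (\ref{bc}) and $\mu=0$ are then automatic. So (b) only asks for an $E\in\DD(W)$ of order at most $2k$ that annihilates the seeds and has $K_n\ge0$ for all $n$, with strict inequality for large $n$. The invertibility of the Wronskian, condition (\ref{lus}) and completeness all follow.
\end{Rem}

\begin{Rem}
If $D$ is symmetric and commutes with $E$, then $Q(fD,g)=Q(f,gD)$. By (\ref{iso}), $\D$ is then symmetric with respect to $\W$ on the span of the $\Pp_n$.
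\end{Rem}

For polynomial seeds we obtain the announced extension of the Krein--Adler theorem.

\begin{Theo}\label{tka}
Let $W$ be classical and let the seeds be $P_x$, $x\in X$, where $|X|=k$. If $W$ is not positive definite, assume that $\Omega$ does not vanish at the finite endpoints. For any normalizer $U$, the following are equivalent.
\begin{enumerate}
\item[(a)] The polynomials $\Pp_n$, $n\notin X$, are orthogonal with respect to some weight matrix.
\item[(b)] There is $E\in\DD(W)$ of order at most $2k$ such that $\Lambda_x(E)=0$ for $x\in X$, and $\Lambda_n(E)H_n$ is symmetric and positive definite for $n\notin X$.
\end{enumerate}
In that case $\Omega$ has no zeros in $(a,b)$, and the $\Pp_n$, $n\notin X$, are orthogonal and complete with respect to the weight matrix (\ref{wex}), with squared norms $\Lambda_n(E)H_n$. The normalizer can be chosen with nonsingular leading coefficient, and the $\Pp_n$ are then exceptional matrix polynomials, of degrees $n-k+\deg U$.
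\end{Theo}

\begin{proof}
If (a) holds, the proof of Theorem \ref{tmain} gives $E$ with $K_n=\langle\Pp_n,\Pp_n\rangle_\W$. This matrix is zero for $n\in X$. It is positive definite for $n\notin X$, because the rows of $\Pp_n$ are then independent by (\ref{asy}).

If (b) holds, $E$ is adapted by Lemma \ref{ltame}. By Lemma \ref{lmu}, $\mu=0$ and $S>0$. The boundary condition follows from part (2) or (3) of Lemma \ref{lbc}, so Theorem \ref{tmain} applies. The last assertion follows from Lemma \ref{lnor}, (\ref{asy}) and (\ref{int}).
\end{proof}

We call $X$ \emph{admissible} for $W$ when these conditions hold.

\section{A collection of examples}\label{exam}

\subsection{First example: Hermite type polynomials of arbitrary size}

Let $e_0,\dots,e_{N-1}$ be the standard rows. Define matrices $A$, $B$, $J$, $R$ by
$$
e_jA=je_{j-1},\qquad e_jB=(N-1-j)e_{j+1},\qquad e_jJ=je_j,\qquad R=N-1-J .
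$$
For real $\nu\notin\{0,-1,-2,\dots\}$ consider, on the whole line,
$$
W_\nu=e^{-t^2}T\Delta_\nu T^*,\qquad T=e^{At-A^2/4},\qquad\Delta_\nu=\diag\big(2^{-j}j!\,(N-1-j)!\,(\nu)_j\big).
$$
Weights of this type were introduced in \cite{DG}. For $\nu>0$ their Pearson equations and norms were studied by Ismail, Koelink and Rom\'an \cite{IKR}. We derive what we need, since we also use $\nu<0$. For $N=2$, $W_\nu$ is congruent to the weight $W_{a,\xi}$ of \cite[Section 5.1]{BDZ}, with $\nu=2\xi/a^2$. Put
$$
X_\nu=\{n\in\NN:\ \nu+n<0<\nu+n+N-1\}.
$$

\begin{Theo}\label{ther}
The signed weight matrix $W_\nu$ is classical. A finite nonempty set $X\subset\NN$ is admissible for $W_\nu$ if and only if
\begin{equation}\label{adm}
X_\nu\subset X\qquad\text{and}\qquad\prod_{x\in X\setminus X_\nu}(n-x)>0\quad\text{for all }n\in\NN\setminus X .
\end{equation}
The weight matrix of the exceptional polynomials is then unique up to a constant factor, and it is a multiple of
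$$
e^{-t^2}U^{-1}T\Big(\prod_{x\in X}(\nu+x+J)\Big)\Delta_\nu T^*(U^{-1})^* .
$$
Whenever $X_\nu\subset X$, the sum of the coranks of $\M$ at its real singular points is $N$ times the number of $n\in\NN\setminus X$ for which the product in (\ref{adm}) is negative.
\end{Theo}

\begin{proof}
\textsl{Step 1: the orthogonal polynomials.} Put $\tau=t-A/2$. From $[A,J]=-A$ and $[A,B]=J-R$ we get
$$
TJT^{-1}=J-A\tau,\qquad TBT^{-1}=B+\tau J-R\tau-A\tau^2 .
$$
Also $\nu\Delta_{\nu+1}=(\nu+J)\Delta_\nu$ and $(\nu+J)\Delta_\nu A^*=2B\Delta_\nu$. Therefore
$$
\nu W_{\nu+1}=\Theta W_\nu,\quad \nu W_{\nu+1}'=\Psi W_\nu,\qquad\Theta=\nu+J-A\tau,\quad\Psi=2B-2(\nu+R)\tau .
$$
We have $e_jT=\sum_i\binom jih_{j-i}(t)e_i$, where $h_i$ are the monic Hermite polynomials. Hence $H_0$ is diagonal, and Vandermonde's sum gives its $j$-th entry as $\sqrt\pi\,2^{-j}j!\,r!\,(\nu+r+1)_j$, where $r=N-1-j$.

Integrating by parts and using induction on $n$, we see that $W_\nu$ is quasi-definite, with
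\begin{gather*}
P_n^{\nu}=-\tfrac12(\nu+R)^{-1}\big((P^{\nu+1}_{n-1})'\Theta+P^{\nu+1}_{n-1}\Psi\big),\qquad (P_n^\nu)'=nP_{n-1}^{\nu+1},\\
H_n^\nu=\tfrac12n\nu(\nu+R)^{-1}H_{n-1}^{\nu+1}.
\end{gather*}
It follows that $H_n$ is diagonal, and that
\begin{gather}
(H_n)_{jj}=\sqrt\pi\,2^{-n-j}n!\,j!\,r!\,\frac{(\nu)_r(\nu+n+r+1)_j}{(\nu+n)_r},\label{hn}\\
C_n=-\tfrac n2A-n(\nu+n-1+R)^{-1}B,\label{cn}
\end{gather}
where $C_n$ is the coefficient of $t^{n-1}$ in $P_n$.

\textsl{Step 2: an adapted operator.} Consider
$$
D=\partial^2+\partial(2A-2t)-2J,\qquad \tilde D=\partial^2\Theta+\partial\Psi .
$$
The first is symmetric because $y\mapsto yT$ conjugates it to $\partial^2-\partial\,2t-2J$. The second is symmetric because $y\tilde DW_\nu=\nu(y'W_{\nu+1})'$. Neither raises degrees, so both lie in $\DD(W_\nu)$, with eigenvalues $-2(n+J)$ and $-2n(\nu+R)$. In particular $W_\nu$ is classical. The commuting operators
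$$
E^{(x)}=-\tfrac12(\tilde D+xD)-x(\nu+x+N-1)
$$
have eigenvalues $(n-x)(\nu+x+R)$. So $E=\prod_{x\in X}E^{(x)}$ is adapted, and
$$
S=2^{-k}e^{-t^2}T\Big(\prod_{x\in X}(\nu+x+J)\Big)\Delta_\nu T^* .
$$

\textsl{Step 3: signs.} Put $\gamma_r=(\nu)_r\prod_{x\in X}(\nu+x+r)$ for $0\le r\le N-1$. Then $S$ is definite exactly when all the $\gamma_r$ have the same sign. For $r\le N-2$, the ratio $\gamma_{r+1}/\gamma_r$ is positive if $\nu+r>0$. If $\nu+r<0$, it is positive exactly when $X$ contains the integer $n\ge0$ with $\nu+n+r<0<\nu+n+r+1$. As $r$ varies, these integers make up $X_\nu$. So $S$ is definite if and only if $X_\nu\subset X$.

By (\ref{hn}), for $n\notin X$ the $j$-th entry of the diagonal matrix $K_n$ has the sign of
$$
\gamma_r\,\pi(n)\prod_{0\le i\le N-1,\ i\neq r}(\nu+n+i).
$$
For $n\notin X_\nu$ the last product has the sign of $\prod_{x\in X_\nu}(n-x)$. Indeed, either $\nu+n>0$ and both are positive, or $\nu+n+N-1<0$ and both consist of $N-1$ negative factors. Thus, when $X_\nu\subset X$, the matrix $K_n$ is definite, with the sign of $\gamma_0$ times the product in (\ref{adm}). Applying Theorems \ref{tka} and \ref{tcount} to $\pm E$, we obtain the sufficiency of (\ref{adm}) and the count.

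\textsl{Step 4: uniqueness and necessity.} Suppose that $X$ is admissible, by means of an operator $E'$ with associated matrix $S'>0$. Then $Z=\emptyset$, and the functions $\Qq_n=P_n\A_0$, $n\notin X$, are orthogonal and complete in $L^2(S')$. By Lemma \ref{lbc}(1) they are also orthogonal with respect to $S$. The matrix $Y=S(S')^{-1}$ is rational and has no real poles. Each $\Qq_nY$ is orthogonal in $L^2(S')$ to all the $\Qq_m$ with $m\neq n$, so $\Qq_nY=M_n\Qq_n$ for a constant matrix $M_n$.

Expand $Y=\Qq_n^{-1}M_n\Qq_n$ at infinity by means of (\ref{asy}). We find that $M_n=M$ does not depend on $n$, and neither does the commutator of $M$ with
$$
\frac{\pi(n-1)C_n+\rho(n)}{\pi(n)} .
$$
This is a rational function of $n$. By (\ref{cn}) it behaves like $-nA/2$ at infinity. For $0\le j\le N-2$ it has a simple pole at $n=-(\nu+N-2-j)\notin\NN$, whose residue is a nonzero multiple of $e_j^*e_{j+1}$. Hence $M$ commutes with $A$ and with all the $e_j^*e_{j+1}$. These generate the full matrix algebra, so $M$ is a scalar and $S=MS'$.

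This proves uniqueness. It also shows that $S$ and all the $K_n$, $n\notin X$, are definite of the same sign. By Step 3, (\ref{adm}) holds.
\end{proof}

By uniqueness, none of these families is a direct sum of families of smaller size. For $\nu>0$, condition (\ref{adm}) is (\ref{ka}). For $\nu<0$ there are admissible sets with no scalar counterpart. For instance, when $N=2$ and $x\ge1$, the set $\{x\}$ is admissible exactly when $-x-1<\nu<-x$. The two Hermite examples of \cite{BDZ} are the cases $N=2$ with $X=\{1\}$ and $X=\{1,2\}$.

\subsection{Second example: Laguerre type polynomials}

For $\alpha>-1$ and $\beta\neq0$ consider the weight matrix
$$
W=e^{-t}t^\alpha\begin{pmatrix}t+\beta^2t^2&\beta t\\\beta t&1\end{pmatrix},\qquad t>0 .
$$
According to \cite[Section 5.3]{BDZ}, $\DD(W)$ contains the symmetric operators
\begin{align*}
D_1&=\partial^2t+\partial\begin{pmatrix}\alpha+2-t&\beta t\\0&\alpha+1-t\end{pmatrix}+\begin{pmatrix}-\alpha-3&\beta(\alpha+1)\\0&-\alpha-2\end{pmatrix},\\
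D_2&=\partial^2\begin{pmatrix}t&-\beta t^2\\0&0\end{pmatrix}+\partial\begin{pmatrix}\alpha+2&-(\beta^{-1}+\beta(\alpha+2))t\\\beta^{-1}&-t\end{pmatrix}+\begin{pmatrix}\beta^{-2}&-\beta^{-1}(\alpha+1)\\0&0\end{pmatrix}.
\end{align*}

\begin{Theo}\label{tlag}
A finite nonempty set $X\subset\NN$ is admissible for this weight if and only if (\ref{ka}) holds.
\end{Theo}

\begin{proof}
With $\Pi_n=\left(\begin{smallmatrix}0&\beta(n+\alpha+1)\\0&1\end{smallmatrix}\right)$, the eigenvalues of $D_1$ and $D_2$ are $\Pi_n-(n+\alpha+3)$ and $\beta^{-2}-(n+\beta^{-2})\Pi_n$. So the commuting symmetric operators
$$
E^{(x)}=\beta^{-2}-D_2-(x+\beta^{-2})(D_1+x+\alpha+3)
$$
have eigenvalues $(n-x)(\Pi_n+x+\beta^{-2})$, and $E=\prod_{x\in X}E^{(x)}$ is adapted. The matrices $SW^{-1}$ and $K_nH_n^{-1}/\pi(n)$, $n\notin X$, are triangular with positive diagonal. Hence $S>0$, and $K_n$ is definite with the sign of $\pi(n)$. Lemma \ref{lbc}(3) gives the boundary condition. If (\ref{ka}) holds, Theorem \ref{tka} applies. If it fails, $\Omega$ vanishes somewhere in $(0,\infty)$ by Theorem \ref{tcount}, so $X$ is not admissible.
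\end{proof}

The Laguerre example of \cite{BDZ} uses instead a non-polynomial seed in the kernel of $D_1$, which is analytic and invertible at $0$. The eigenvalues of $-\Lambda_n(D_1)$ are positive. So Remark \ref{rfin}, with $E=-D_1$, shows that this family is complete.

\subsection{Third example: a family that is not a Darboux transform}\label{sdel}

In \cite[Section 5.5]{BDZ} there are exceptional $2\times2$ polynomials $\Pp_n^\zeta$, $n\neq1$, orthogonal with respect to
$$
\W_\zeta=\W_0(t)\,dt+\zeta e^*e\,\delta_0,\qquad e=(0,1),\quad\zeta>0 .
$$
We need only two of their properties. First, $\W_0$ is positive definite, and it is $e^{-t^2}$ times a rational matrix without real poles. Second, the span $\Aa$ of the $\Pp_n^\zeta$ contains the constant rows and $\mathfrak p^2\PP$, for a nonzero scalar polynomial $\mathfrak p$ (see the proof of \cite[Theorem 12]{BDZ}). It is conjectured there that this family is not a Darboux or quasi-Darboux transform of a sequence of orthogonal polynomials. We prove this for any number of steps and any starting weight.

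\begin{Theo}\label{tdel}
Let $W$ be any quasi-definite signed weight matrix, with monic orthogonal polynomials $P_n$. Let $\A$ be a differential operator of order $k\ge1$ with polynomial coefficients, whose leading coefficient $U$ has $\det U\not\equiv0$. Then there are no integer $s$ and matrices $M_n$ such that $P_n\A=M_n\Pp^\zeta_{n+s}$ for all large $n$.
\end{Theo}

\begin{proof}
We use the following fact twice.
\begin{itemize}
\item[($*$)] A linear functional on $\PP$ is zero if it vanishes on the rows of $P_n$ for all large $n$, and on $q\PP$ for some scalar polynomial $q\ne0$.
\end{itemize}
Indeed, such a functional is $\langle\cdot,p\rangle_W$ with $p\in\PP$, and $qp=0$ by nondegeneracy.

Suppose that $s$ and $M_n$ exist. Since $\ker\A$ is finite dimensional, $M_n$ is nonsingular for large $n$. If a functional $\ell$ vanishes on $\Aa$, then $f\mapsto\ell(f\A)$ satisfies the hypotheses of ($*$) with $q=\mathfrak p^{k+2}$. Hence $\PP\A\subset\Aa$.

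Lemma \ref{lord} therefore applies. It gives a symmetric operator $E$ with $\langle f\A,g\A\rangle_{\W_\zeta}=\langle fE,g\rangle_W$, and $P_nE=\Lambda_nP_n$ for large $n$. The second identity in (\ref{ord}) and the positivity of $\W_\zeta$ give $\det E_{2k}\not\equiv0$.

Put $B(f,g)=\int(f\A)\W_0(g\A)^*dt$ and $\ell(f)=(f\A)(0)e^*$. The form $\langle fE,gE\rangle_W$ equals both $B(fE,g)+\zeta\ell(fE)\ell(g)$ and $B(f,gE)+\zeta\ell(f)\ell(gE)$. Hence
$$
B(fE,g)-B(f,gE)=\zeta\big(\ell(f)\ell(gE)-\ell(fE)\ell(g)\big).
$$
By density this holds for smooth compactly supported $f$ and $g$. For these, the left side is $\int(fG)g^*dt$, where $G$ is a differential operator with smooth coefficients. The right side vanishes if $f=0$ near $0$. So $G=0$, and both sides vanish identically.

It follows that $\ell(fE)=\lambda\ell(f)$ for some real $\lambda$. The kernel of $E-\lambda$ is finite dimensional, so $\Lambda_n-\lambda$ is nonsingular for large $n$, and then $\ell(P_n)=0$. Also $\ell$ vanishes on $t^{k+1}\PP$, so $\ell=0$ by ($*$).

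Thus $\Pp_n^\zeta(0)e^*=0$ for large $n$. Therefore there is $p\in\Aa$ such that $h(0)e^*=\langle h,p\rangle_{\W_\zeta}$ for all $h\in\Aa$. Taking $h=t^2\mathfrak p^2p$ gives $p=0$. Taking $h=e$ then gives a contradiction.
\end{proof}

\section{Recurrence relations}\label{rec}

The following result extends the recurrence relations known for scalar exceptional polynomials \cite{Dur15,MT,GKKM}, and its proof follows the same idea. Some $2\times2$ cases were obtained by computation in \cite{BDZ,BGZ}.

\begin{Theo}
Let $X$ be admissible for $W$, and let $q$ be a scalar polynomial of degree $r$ such that $\Omega$ divides $q'$. Then there are constant matrices $B_{n,j}$ such that
$$
q\,\Pp_n=\sum_{j=-r}^rB_{n,j}\Pp_{n+j},\qquad n\in\NN\setminus X,
$$
where $\Pp_m=0$ for $m<0$ and for $m\in X$.
\end{Theo}

\begin{proof}
Given $p\in\PP$, put $c=(p,p',\dots,p^{(k-1)})\M^{-1}$, so that $p^{(j)}=c\,\Phi^{(j)}$ for $j<k$. The row $q'c$ is polynomial; let $\gamma$ be a primitive of it. Then $\tilde p=qp-\gamma\Phi$ lies in $\PP$, and induction gives $\tilde p^{(j)}=qp^{(j)}-\gamma\Phi^{(j)}$ for $0\le j\le k$. Hence $\tilde p\A=q\,(p\A)$.

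So $q\Pp_n$ is a finite combination of the $\Pp_m$. By (\ref{asy}), only indices $m\le n+r$ occur. Since $\langle q\Pp_n,\Pp_m\rangle_\W=\langle\Pp_n,q\Pp_m\rangle_\W$, only indices $m\ge n-r$ occur.
\end{proof}

For $N=2$ and $X=\{1\}$ or $X=\{1,2\}$, Lemma \ref{lpol} gives $\deg\Omega=2$ or $4$. Taking $q'=\Omega$ we obtain, for all $n$, the seven-term and eleven-term relations reported in \cite[Section 6]{BDZ} for the two exceptional Hermite families.

\end{document}
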